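\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}

\newcommand{\cftf}{$C(4)$--$T(4)$}

\title[A short proof of a fixed point theorem]
{A short proof of the local-to-global fixed point property for graphical
\cftf{} and $C(6)$ complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duda and Gui showed that a torsion group acting on a simply connected
graphical small cancellation complex, freely on the $1$-skeleton, is finite,
provided that the complex is \cftf, or that it is $C(6)$ and the action is not
essentially $C(6)$. We give a short proof that treats both cases together and
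needs no extra assumption in the $C(6)$ case. It relies only on van Kampen's
lemma, Euler's formula and Serre's fixed point lemma for trees. The same
argument shows that every action of a finitely generated torsion group on such
a complex has a global fixed point.
\end{abstract}

\maketitle

\section{Introduction}

In graphical small cancellation theory the relators of a presentation are
graphs rather than cycles. Since the work of Gromov \cite{Gro}, it has been a
standard way to place a given family of graphs inside a Cayley graph.

The data is an immersion of graphs $f\colon\Gamma\to\Theta$. It determines a
\textbf{graphical complex} $X$, whose $1$-skeleton is $\Theta$ and whose
\textbf{cells} are the components of $\Gamma$. Coning off the cells gives a
$2$-complex $X_c$, and the group being presented is $\pi_1X_c$. Definitions are
recalled in Sections~\ref{sec:prelim} and~\ref{sec:gsc}. This note concerns the
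torsion subgroups of such groups.

\begin{theorem}\label{thm:groups}
In a group defined by a \cftf{} or $C(6)$ graphical presentation, finite or
infinite, every torsion subgroup is finite.
\end{theorem}

This follows from our main result, which is about group actions.

\begin{theorem}\label{thm:main}
Suppose that a torsion group $G$ acts by automorphisms on a simply connected
\cftf{} or $C(6)$ graphical complex $X$, freely on the $1$-skeleton. Then $G$ is
finite, and if $G$ is nontrivial then it stabilizes a unique cell of $X$.
\end{theorem}

Theorems~\ref{thm:groups} and~\ref{thm:main} are due to Duda and Gui
\cite[Theorems 1--3]{DG}, except that in the $C(6)$ case they require the action
to be \textbf{not essentially $C(6)$}: some element of $G$ must stabilize no
cell that contains an immersed cycle made of exactly six pieces. They ask
whether a torsion subgroup violating this condition can be infinite.
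Theorem~\ref{thm:groups} says that it cannot.

They also ask whether freeness can be traded for finite generation. Finiteness
of $G$ is then lost, since the action may be trivial, but the fixed point
survives. Our proof of Theorem~\ref{thm:main} passes through this fact.

\begin{theorem}\label{thm:fg}
A finitely generated torsion group acting by automorphisms on a simply connected
\cftf{} or $C(6)$ graphical complex $X$ fixes a point of $X_c$.
\end{theorem}

We now place these results among earlier ones. For classical small cancellation
complexes Theorem~\ref{thm:main} was proved by Duda \cite{Dud}. Norin, Osajda
and Przytycki \cite{NOP} proved the analogue of Theorem~\ref{thm:fg} for
$2$-dimensional CAT(0) complexes. Theorem~\ref{thm:fg} is an instance of a
conjecture of Haettel and Osajda \cite{HO} on locally elliptic actions. They
confirmed it for locally finite graphical \cftf{} complexes, among others, and
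showed that finitely generated torsion subgroups of graphical $C(18)$ groups are
finite. Their conjecture also allows elliptic elements of infinite order, which
we do not treat.

The proof in \cite{DG} establishes Helly properties for cells, passes to a
quadric complex in one case and a systolic complex in the other, and studies
geodesics in each. It finds fixed points of single elements from the
contractibility of $X_c$ and a theorem of Casacuberta and Dicks, and then
produces an element of infinite order by a two-level induction. None of these
steps is needed here. Instead, we give a local rule for going straight across a
cell, and show by one Euler characteristic count that a straight chain of
triangles of $X_c$ never closes up. In a set of triangles without free edges, a
straight chain can be continued forever. If the set consists of finitely many
$G$-orbits, there is then a periodic straight chain, and hence an element of
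infinite order. So if $G$ is torsion, any finitely many orbits of triangles can
be collapsed away equivariantly, and the problem becomes one about trees.

Several of these ideas have precedents. Corson \cite{Cor} used equivariant
collapsing to find fixed points of finite groups on diagrammatically reducible
complexes; see also \cite[Section 5]{HMP}. Finding periodic trajectories in a
cocompact $2$-complex without free edges goes back to Ballmann and Brin
\cite{BB}, and periodic trajectories are central to \cite{NOP} and to the work
of Osajda and Przytycki \cite{OPrz}. Our straight chains are a combinatorial
substitute for them. Lemma~\ref{lem:polygon} is a variant of Greendlinger's
lemma, proved by Lyndon's curvature count; compare \cite[Chapter V]{LS} and
\cite{MW}.

\subsection*{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:gsc} contain the definitions and the two
classical results that we quote. Section~\ref{sec:polygons} contains the Euler
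characteristic count. Straight chains are studied in Section~\ref{sec:chains}
and used for collapsing in Section~\ref{sec:collapse}. The theorems are deduced
in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Paths in graphs are edge paths. A path or a cycle is \textbf{immersed} if it has
no backtrack; for a cycle this is understood cyclically.

A \textbf{graphical presentation} is an immersion of graphs
$f\colon\Gamma\to\Theta$, where $\Theta$ is connected and each component of
$\Gamma$, called a \textbf{cell}, is a finite simplicial graph. We keep the two
standing conventions of \cite{DG}: no isomorphism between distinct cells
commutes with $f$, and every immersed path in $\Gamma$ extends to an immersed
cycle.

Write $X$ for the associated graphical complex, and $X_c$ for the $2$-complex
obtained from $\Theta$ by attaching along $f$ the cone over each cell. Thus
$X_c$ has one triangle $(x,e)$ for each cell $x$ and each edge $e$ of $x$. We
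call $X$ \textbf{simply connected} if $X_c$ is. An \textbf{automorphism} of $X$
is a pair of automorphisms of $\Gamma$ and $\Theta$ commuting with $f$. It
extends radially over the cones to $X_c$.

A finite order automorphism of a tree fixes a point, so the following is a
special case of \cite[I.6.5, Corollary 2]{Ser}.

\begin{lm}[Serre]\label{lem:serre}
Let a group generated by $s_1,\dots,s_k$ act on a tree without inversions. If
all $s_i$ and all $s_is_j$ have finite order, then the group fixes a vertex.
\end{lm}

\section{Graphical small cancellation}\label{sec:gsc}

Two lifts to $\Gamma$ of a path in $\Theta$ are \textbf{equivalent} if one is
carried to the other by an isomorphism of cells commuting with $f$. A
\textbf{piece} is an immersed path in $\Theta$ with two inequivalent lifts.

A \textbf{disc diagram} is a finite contractible planar $2$-complex $D$, with a
combinatorial map from its $1$-skeleton to $\Theta$ and, for each face, a lift
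of the boundary of that face to an immersed cycle in $\Gamma$. (In the language
of \cite{DG}, this is a disc diagram in the thickened complex.) Each interior
edge of $D$ thus receives two lifts, and $D$ is \textbf{reduced} if these are
always inequivalent.

\begin{df}
The complex $X$ is $C(p)$ if no immersed cycle in $\Gamma$ maps to a
concatenation of fewer than $p$ pieces. It is $T(4)$ if no reduced disc diagram
has an interior vertex of degree three.
\end{df}

We use $T(4)$ only in the following form.

\begin{lm}\label{lem:T}
Let $X$ be $T(4)$ and let $a,b,c$ be oriented edges of $\Theta$ with a common
origin. Given immersed lifts of the paths $a^{-1}b$, $b^{-1}c$ and $c^{-1}a$,
the two resulting lifts of one of $a,b,c$ are equivalent.
\end{lm}

\begin{proof}
Extend the three lifts to immersed cycles, fill each with a face, and glue the
faces along $a$, $b$ and $c$. This disc diagram has an interior vertex of degree
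three, so it is not reduced.
\end{proof}

When $X$ is simply connected, every closed path $\alpha$ in $\Theta$ is
homotopic in $\Theta$ to a product of conjugates of images of closed paths in
$\Gamma$. The least number of factors is the \textbf{area} of $\alpha$. It
depends only on the free homotopy class of $\alpha$ in $\Theta$. For the next
statement see \cite[Section V.1]{LS} or \cite[Section 2]{MW}.

\begin{lm}[van Kampen]\label{lem:vk}
An immersed cycle of area $k$ is the boundary of a disc diagram with $k$ faces.
Conversely, the boundary of a disc diagram with $k$ faces has area at most $k$,
even if the boundaries of the faces are only required to lift to closed paths.
\end{lm}

In Sections~\ref{sec:polygons}--\ref{sec:collapse}, $X$ is simply connected and
is either \cftf, in which case we set $(p,r)=(4,1)$, or $C(6)$, in which case we
set $(p,r)=(6,2)$. In both cases $p=2r+2$.

\section{Polygons in simply connected graphical complexes}\label{sec:polygons}

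A \textbf{polygon} is a cyclic sequence of nontrivial paths
$\alpha_1,\dots,\alpha_n$ in $\Gamma$, its \textbf{sides}, whose images
concatenate to a closed path in $\Theta$, its \textbf{boundary}. It is a
\textbf{monogon} if $n=1$. The area of a polygon is the area of its boundary. A
polygon is \textbf{taut} if its area cannot be lowered by replacing a side with
another path in $\Gamma$ having the same endpoints.

\begin{lm}\label{lem:polygon}
Let $\alpha_1,\dots,\alpha_n$ be a taut polygon whose boundary $\alpha$ is an
immersed cycle. Assume that every monogon of smaller area is closed in $\Gamma$.
Then $n\geq2$, and for some $i$ the path consisting of $f(\alpha_i)$ and the
first edge of $f(\alpha_{i+1})$ has a lift which is inequivalent, on every edge,
to the lift given by the polygon.
\end{lm}

\begin{proof}
Let $D$ be a disc diagram with boundary $\alpha$ and the fewest faces. Every
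edge $e$ lying on a face $F$ receives two lifts: one from $F$, and one from the
face or the side of the polygon that lies across $e$.

\emph{Step 1: these two lifts are inequivalent.} Suppose that they are
equivalent. If a side lies across $e$, reroute it around the rest of
$\partial F$. This removes $F$, contrary to tautness. If a face $F'\neq F$ lies
across $e$, erase $e$. The boundary of the merged face lifts to a closed path,
contrary to minimality. Finally, if $F$ lies on both sides of $e$, write
$\partial F=eue^{-1}u'$, where $u$ bounds the subdiagram $D'$ enclosed by
$F\cup e$. As $D'$ has fewer faces than $D$, the lift of $u$ is closed by
assumption. Since $f$ is an immersion, the two lifts of $e$ then coincide, so
the lift of $u'$ is closed too. Hence $F$, $e$ and $D'$ can be replaced by one
face. But $D'$ contains a face, because $u$ is nontrivial and immersed, so this
again contradicts minimality.

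\emph{Step 2: counting.} Since $\alpha$ is immersed, $D$ has no boundary vertex
of degree one. So $D$, which is a tree-like union of discs and edges, contains a
subdiagram $E$ homeomorphic to a disc and a vertex $v_0\in\partial E$ such that
$E$ meets the rest of $D$ at most in $v_0$. Call a vertex of $\partial E$ other
than $v_0$ a \textbf{corner} if a side of the polygon ends there. \textbf{Mark}
$v_0$, the corners, and all vertices of degree at least three; degrees are taken
in $E$.

The marked vertices cut the $1$-skeleton of $E$ into arcs, and by Step~1 each
arc maps to a piece. So the boundary of each face passes at least $p$ times
through marked vertices. Take the marked vertices and the arcs as the $0$-cells
and $1$-cells of $E$. A marked vertex $v$ accounts for $\deg v$ ends of arcs. It
accounts for $\deg v$ passages of faces if it is interior, and for $\deg v-1$
otherwise. Multiplying Euler's formula $\chi(E)=1$ by $p$, we get
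\[
p\;\leq\sum_{v\notin\partial E}(p-r\deg v)+\sum_{v\in\partial E}\kappa(v),
\qquad\text{where }\kappa(v)=1-r(\deg v-2)
\]
and both sums are over marked vertices.

Consider a marked vertex, interior or not, which is neither $v_0$ nor a corner.
Its degree is at least three, and when $p=4$ it is at least four, by Step~1 and
Lemma~\ref{lem:T}. So it contributes at most $0$ if it is interior, and at most
$-1$ if it lies on $\partial E$. Moreover $\kappa\leq1$ everywhere, with
equality only in degree two. In particular, the values of $\kappa$ along
$\partial E\setminus\{v_0\}$ add up to at least $p-1\geq3$.

Travelling along $\partial E\setminus\{v_0\}$ in the direction of $\alpha$, we
therefore meet two marked vertices with $\kappa=1$ and no negative value of
$\kappa$ between them. Both are corners, so $n\geq2$. Let $\alpha_i$ be the side
ending at the later one. Its inner vertices lie between the two and are not
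corners, so they are unmarked. Thus all vertices of this side, except possibly
the first, have degree two. Hence the side and the next edge of $\alpha$ run
along a single face. By Step~1, this face provides the required lift.
\end{proof}

The following consequence is known; see \cite[Lemma 6.10]{OPry} and
\cite[Lemma 6.15]{Helly}. It shows that the assumption on monogons in
Lemma~\ref{lem:polygon} always holds.

\begin{cor}\label{cor:embed}
Every monogon is closed in $\Gamma$. Equivalently, $f$ embeds each cell in
$\Theta$.
\end{cor}

\begin{proof}
Otherwise, choose a non-closed monogon of least area and, subject to that, of
least length. It is taut. It has no backtrack, since a backtrack could be
deleted. Nor do its first and last edges have mutually inverse images: as $f$ is
an immersion, deleting both would leave a non-closed monogon of the same area.
So its boundary is an immersed cycle, and Lemma~\ref{lem:polygon} says that it
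has at least two sides, which is absurd.
\end{proof}

From now on we regard cells as subgraphs of $\Theta$. Two lifts are then
inequivalent exactly when they lie in different cells, and the pieces are the
immersed paths contained in two different cells. A closed path in a cell that is
a concatenation of fewer than $p$ pieces is null-homotopic in that cell, for
otherwise its cyclic reduction would violate $C(p)$.

\section{Straight chains do not close up}\label{sec:chains}

\begin{df}
Let $x\neq y$ be cells and let $P$ be a component of $x\cap y$. An edge of $y$
is \textbf{near} $P$ if it is traversed by a path in $y$ that starts in $P$ and
is a concatenation of at most $r$ pieces.

For triangles of $X_c$, write $(x,e)\to(y,e')$ if $y\neq x$, the edge $e$ lies
in $y$, and the edge $e'$ of $y$ is not near the component of $x\cap y$
containing $e$. A sequence $t_0\to t_1\to\cdots$ is a \textbf{straight chain}.
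\end{df}

Automorphisms of $X$ preserve this relation. In the square and hexagonal tilings
of the plane, it says that we leave each tile through the edge opposite to the
one by which we entered. The first lemma will allow us to continue straight
chains.

\begin{lm}\label{lem:exit}
Let $x\neq y$ be cells and let $P$ be a component of $x\cap y$. Every embedded
cycle in $y$ has an edge that is not near $P$.
\end{lm}

\begin{proof}
Fix a vertex $o\in P$. Call a path in $y$ \textbf{short} if it consists of a
path in $P$ starting at $o$, followed by at most $r$ pieces. Two short paths
with the same endpoint are homotopic in $y$. Indeed, in the loop that they form,
the two paths in $P$ combine and reduce to at most one piece, leaving at most
$2r+1<p$ pieces in all.

For each endpoint $v$ of an edge near $P$, choose a short path $\sigma_v$ ending
at $v$. Initial segments of short paths are short, so if an edge $e$ from $v$ to
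$v'$ is near $P$, then $\sigma_ve$ is homotopic to $\sigma_{v'}$. Hence every
closed path made of edges near $P$ is null-homotopic in the graph $y$. An
embedded cycle is not.
\end{proof}

\begin{pr}\label{pr:chain}
There is no straight chain $t_0\to\dots\to t_n$ with $n\geq1$ and $t_n=t_0$.
\end{pr}

\begin{proof}
Suppose that there is one. Write $t_i=(x_i,e_i)$, with indices modulo $n$, and
let $P_i$ be the component of $x_i\cap x_{i+1}$ containing $e_i$. Thus the edge
$e_i$ of $x_i$ is not near $P_{i-1}$. From each vertex of $P_i$ there is a piece
in $P_i$ whose last edge is $e_i$. It follows that $P_{i-1}\cap P_i=\emptyset$.

Consider the polygons $\alpha_1,\dots,\alpha_n$ in which $\alpha_i$ is a path in
$x_i$ from $P_{i-1}$ to $P_i$. They exist because cells are connected. Choose
one of least area and, subject to that, of least length. For each $i$, transfer
to the end of $\alpha_i$ the longest initial segment of $\alpha_{i+1}$ lying in
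$P_i$. This does not change the boundary, and afterwards the first edge $b_i$ of
$\alpha_{i+1}$ is not in $P_i$, hence not in $x_i$. So the boundary does not
backtrack where two sides meet. By minimality it does not backtrack within a
side either, and the polygon is taut.

Lemma~\ref{lem:polygon} now gives an index $i$ and a cell $w\neq x_i,x_{i+1}$
containing the path $\alpha_ib_i$. In particular, $\alpha_i$ is a piece starting
in $P_{i-1}$. If $r=2$, follow it by a piece in $P_i$ ending with $e_i$. This
shows that $e_i$ is near $P_{i-1}$, a contradiction.

Let $r=1$. Then $e_i$ does not lie on $\alpha_i$, as it is not near $P_{i-1}$.
Let $\delta$ be the longest terminal segment of $\alpha_i$ lying in $P_i$,
possibly a single vertex. In $\alpha_ib_i$ it is preceded and followed by edges
outside $P_i$. Since $P_i$ is connected and contains $e_i$, some edge $c$ of
$P_i$ does not lie on $\delta$ but has an endpoint $v$ on $\delta$. Let $a$ and
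$b$ be the edges by which $\alpha_ib_i$ enters and leaves this vertex of
$\delta$. Then $a,b,c$ are three distinct edges at $v$, and
\[
a,b\subset w,\qquad b,c\subset x_{i+1},\qquad c,a\subset x_i .
\]
The three cells are distinct, so this contradicts Lemma~\ref{lem:T}.
\end{proof}

\section{Torsion forces equivariant collapses}\label{sec:collapse}

Let $G$ be a torsion group acting on $X$ by automorphisms, not necessarily
freely. Let $Y$ be the barycentric subdivision of $X_c$, and let $\Lambda$ be
the $1$-skeleton of $Y$. An element of $G$ that stabilizes an edge or a triangle
of $Y$ fixes it pointwise. A \textbf{free edge} of a set of triangles is an edge
lying in exactly one of them.

\begin{lm}\label{lem:free}
Every nonempty union $\mathcal T$ of finitely many $G$-orbits of triangles of
$Y$ has a free edge.
\end{lm}

\begin{proof}
Suppose not. Then $\mathcal T$ contains all or none of the six triangles that
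subdivide any given triangle of $X_c$. So we may regard it as a set of triangles
of $X_c$, still without free edges.

Let $(x,e)\in\mathcal T$. Since $e$ is not free, $(y,e)\in\mathcal T$ for some
$y\neq x$. The edges $e'$ with $(y,e')\in\mathcal T$ form a nonempty finite
subgraph of $y$. It has no vertex of degree one, because no edge at the tip of
the cone over $y$ is free. So it contains an embedded cycle, and
Lemma~\ref{lem:exit} gives $(y,e')\in\mathcal T$ with $(x,e)\to(y,e')$.

Thus $\mathcal T$ contains an infinite straight chain. Two of its terms lie in
the same orbit, which gives a straight chain $t\to\dots\to gt$ of positive
length with $g\in G$. If $g^m=1$, its translates by $1,g,\dots,g^{m-1}$ join up
into a straight chain from $t$ to $t$. This contradicts
Proposition~\ref{pr:chain}.
\end{proof}

\begin{pr}\label{pr:collapse}
Given finitely many loops in $\Lambda$, there is a continuous $G$-equivariant
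map $\rho\colon\Lambda\to\Lambda$ that fixes every vertex and sends each of
these loops to a loop null-homotopic in $\Lambda$.
\end{pr}

\begin{proof}
Since $Y$ is simply connected, the loops are null-homotopic in
$\Lambda\cup\mathcal T$ for some union $\mathcal T$ of finitely many orbits of
triangles. It suffices to find an equivariant map
$\Lambda\cup\mathcal T\to\Lambda$ fixing the vertices, and to restrict it to
$\Lambda$.

If $\mathcal T\neq\emptyset$, then by Lemma~\ref{lem:free} some
$t\in\mathcal T$ contains a free edge $s$ of $\mathcal T$. Retract $t$ onto its
other two edges, and transport this retraction to each $gt$. This is well
defined because the stabilizer of $t$ fixes $t$ pointwise. The edge $gs$ lies in
no triangle of $\mathcal T$ other than $gt$, so these retractions extend by the
identity to an equivariant map
$\Lambda\cup\mathcal T\to\Lambda\cup(\mathcal T\setminus Gt)$ fixing the
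vertices. We conclude by induction on the number of orbits.
\end{proof}

\section{Proofs of Theorems \ref{thm:groups}--\ref{thm:fg}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Let $s_1,\dots,s_k$ generate the torsion group $G$. For a suitable $m\geq1$, the
group $G$ is a quotient of the finitely presented group
\[
H=\langle s_1,\dots,s_k\mid s_i^m,\ (s_is_j)^m\ \ (1\leq i,j\leq k)\rangle ,
\]
and so $H$ acts on $\Lambda$. Let $C$ be the Cayley graph of $H$, with one edge
from $h$ to $hs_i$ for each $h$ and $i$. As $H$ acts freely on $C$ and $\Lambda$
is connected, there is an equivariant map $\varphi\colon C\to\Lambda$. Apply
Proposition~\ref{pr:collapse} to the images under $\varphi$ of the finitely many
relator loops based at $1$, obtaining $\rho$. The translates of the relator
loops normally generate $\pi_1C$, so $\rho\varphi$ is trivial on $\pi_1C$. It
therefore lifts to a map $\psi\colon C\to\widetilde\Lambda$ to the universal
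cover of $\Lambda$, which is a tree.

By uniqueness of lifts, each $h\in H$, viewed as an automorphism of $\Lambda$,
has exactly one lift $\tilde h$ to $\widetilde\Lambda$ with
$\tilde h\psi=\psi h$. These lifts define an action of $H$ on
$\widetilde\Lambda$ without inversions. By Lemma~\ref{lem:serre} it fixes a
vertex, and the image of this vertex in $\Lambda\subset X_c$ is fixed by $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that there is an element $g\neq1$ in $G$. It fixes no point of
$\Theta$, so the only points of $X_c$ that it can fix are tips of cones. By
Theorem~\ref{thm:fg} it fixes the tip of the cone over some cell $x$.

Suppose that $g$ fixes a second tip, and join the two by a path $\gamma$ in
$\Lambda$. Apply Proposition~\ref{pr:collapse} to the loop
$\gamma\cdot(g\gamma)^{-1}$. Then $\rho(\gamma)$ and $g\rho(\gamma)$ join the
two tips and are homotopic in the graph $\Lambda$. So $g$ fixes pointwise the
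unique immersed path in their homotopy class. This is impossible, as $g$ fixes
only tips. Hence $g$ has exactly one fixed point.

For any $h\in G$, the group $\langle g,h\rangle$ has a fixed point by
Theorem~\ref{thm:fg}, and this must be the tip over $x$. Thus $G$ stabilizes
$x$, and no other cell. It acts freely on the finitely many vertices of $x$, so
it is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $K$ be the group presented by $f\colon\Gamma\to\Theta$, and let
$\widetilde\Theta\to\Theta$ be the cover corresponding to the kernel of
$\pi_1\Theta\to K$. Take all lifts to $\widetilde\Theta$ of all cells, keeping
one from each isomorphism class over $\widetilde\Theta$. This is a simply
connected graphical complex, the simplified universal cover of \cite{DG}.

Two lifts of a path of $\widetilde\Theta$ that are equivalent over $\Theta$ are
also equivalent over $\widetilde\Theta$, by uniqueness of lifts for covering
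maps. So pieces project to pieces and reduced diagrams project to reduced
diagrams, and the new complex inherits the condition \cftf{} or $C(6)$. By
Corollary~\ref{cor:embed} its cells are subgraphs of $\widetilde\Theta$. The
deck group $K$ permutes them and acts freely on $\widetilde\Theta$. Now apply
Theorem~\ref{thm:main} to any torsion subgroup of $K$.
\end{proof}

\end{document}
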